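# Excessive multisegments are dual to complexes: a short proof of the support theorem for linear degenerations of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Esposito and Marietti proved that the supports of the family of linear degenerations of the flag variety are the excessive multisegments, those with no linked triple. We give a short proof based on one observation: a representation $f$ has no linked triple exactly when every operator $g$ of degree $-1$ commuting with $f$ satisfies $g^2=0$. The associated Motzkin path is the sequence of ranks of a generic such $g$. We do not assume the theorem of Fang and Reineke, on which the original proof rests. The argument also gives the multiplicities of the supports.

## 1. The theorem

### Definitions

Let $V=V_1\oplus\dots\oplus V_n$ be a graded complex vector space with $\dim V_k=d_k$, and let $G=\prod_k GL(V_k)$. Let $R$ and $R^*$ be the spaces of endomorphisms of $V$ of degree $+1$ and $-1$. They are dual under the trace pairing, and $G$ acts on both by conjugation.

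A *multisegment* $M$ of weight $\mathbf d$ is a multiset of integer intervals (*segments*) in $[1,n]$ covering each $k$ exactly $d_k$ times. By the graded Jordan form, these index the orbits $\mathcal O_M\subset R$. Namely, $f\in\mathcal O_M$ when $V$ has a basis
$$v_{A,k}\in V_k\quad(A\in M,\ k\in A),\qquad fv_{A,k}=v_{A,k+1}.$$
Repeated segments count as distinct, and a basis symbol with an index out of range means $0$. The number $r_{ij}(M)$ of segments containing $[i,j]$ is the rank of $f^{j-i}:V_i\to V_j$. These numbers determine $M$.

Write $A=[a,a']$, $B=[b,b']$, $C=[c,c']$.

- The pair $(A,B)$ is *linked* if $a<b\le a'+1\le b'$.
- The triple $(A,B,C)$ is *linked* if $(A,B)$ and $(B,C)$ are linked and $c\le a'+2$.

The last inequality is the condition of [CEM] that $(A,C)$ be quasi-linked.

Given a dimension vector $\mathbf e$, let $X$ be the variety of pairs $(f,U)$, where $f\in R$ and $U\subset V$ is an $f$-stable graded subspace of dimension $\mathbf e$. It is a vector bundle over a product of Grassmannians, and the projection $\pi:X\to R$ is projective and equivariant. Stabilizers in $G$ are unit groups of algebras, hence connected. So the decomposition theorem [BBD] gives
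$$\pi_*\mathbb Q_X[\dim X]\cong\bigoplus_M IC(\mathcal O_M)\otimes W_M,\tag{1}$$
where $IC(\mathcal O)$ is the intersection complex of $\overline{\mathcal O}$ and the $W_M$ are graded vector spaces.

The *flag case* is $\mathbf d=(n+1,\dots,n+1)$ and $\mathbf e=(1,2,\dots,n)$. Its flat irreducible locus [CFFFR] is the open set $\mathcal U_n\subset R$ on which every $f:V_i\to V_{i+1}$ has rank at least $n$. Let $\mathcal O_M\subset\mathcal U_n$. The orbit is a *support* if $W_M\ne0$, and $M$ is *excessive* if it has no linked triple. Let $\mathcal E_n$ be the set of excessive multisegments, with $\mathcal E_0=\{\emptyset\}$.

The set $\mathrm{Mot}_n$ of *Motzkin paths* consists of the sequences $\gamma=(\gamma_0,\dots,\gamma_n)$ of nonnegative integers with $\gamma_0=\gamma_n=0$ and $|\gamma_k-\gamma_{k-1}|\le1$. The Fang–Reineke multisegment $FR(\gamma)$ is specified by
$$r_{ij}=n+1-\max_{i\le k\le l\le m\le j}(\gamma_{l-1}+\gamma_l-\gamma_{k-1}-\gamma_m).\tag{2}$$
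Paths and multisegments both carry a concatenation $*$ and a suspension $S$, recalled in Section 3.

**Theorem** (the main theorem of [CEM]).

**(a)** *$FR$ is a bijection $\mathrm{Mot}_n\to\mathcal E_n$. In particular, $|\mathcal E_n|$ is the $n$-th Motzkin number.*

**(b)** *The set $\mathcal E=\coprod_n\mathcal E_n$ is a graded monoid under $*$ and is stable under $S$. The map $FR$ is the unique graded monoid isomorphism $\coprod_n\mathrm{Mot}_n\to\mathcal E$ commuting with $S$.*

**(c)** *The supports are exactly the orbits of the excessive multisegments.*

### The known proof

The only earlier proof I know has two stages.

1. Fang and Reineke [FR] prove that the supports are the orbits of the $FR(\gamma)$. They use Lusztig's geometric realization of the quantum group, two PBW bases, the bar involution, a degree estimate for canonical basis coefficients, and the Knight–Zelevinsky formula [KZ].
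2. Cerulli Irelli, Esposito and Marietti [CEM] identify the image of $FR$. They introduce restriction operators and prove unique factorization in a monoid of multisegments. They then show that $*$ and $S$ preserve and reflect excessiveness, classify the primitive excessive multisegments, and apply a universal property of the monoid of paths.

### What is new

The new point is to read a linked triple as an obstruction to $g^2=0$ (Lemma 1). Part (a) then follows from a dimension count and one rank computation, with no induction and no monoid theory (Section 2). If one quotes [FR], as [CEM] does, this already proves (c). Part (b) becomes a direct check that is not needed for the other two parts (Section 3).

Section 4 proves (c) without [FR] and without quantum groups. Besides (1), which is needed to state the theorem, it uses three textbook properties of the Fourier transform.

The proof has two by-products that I have not found in the literature: a non-recursive formula for $FR^{-1}$, and a formula for every $W_M$.

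The classical ingredients about quivers are credited where they occur, and all of them are proved here.

## 2. Proof of (a)

The three lemmas hold for any $\mathbf d$. Call $g\in R^*$ a *complex* if $g^2=0$.

**Lemma 1.** *Let $f\in\mathcal O_M$. Then $M$ has no linked triple if and only if every $g\in R^*$ commuting with $f$ is a complex.*

*Proof.* We first recall the usual basis of the commutant (cf. [MW]). A commuting $g$ is given by choosing, for each $B\in M$, the image of the generator $v_{B,b}$. This image can be any vector of $V_{b-1}$ killed by $f^{b'-b+1}$. Such vectors are spanned by the $v_{A,b-1}$ with $b-1\in A$ and $a'<b'$, that is, with $(A,B)$ linked. So the commuting $g$ have a basis indexed by the linked pairs:
$$g_{AB}:\ v_{B,k}\mapsto v_{A,k-1}\quad(k\in B),\qquad\text{all other basis vectors}\mapsto0 .$$

We have $g_{AB}\,g_{B'C}=0$ unless $B=B'$. The product $g_{AB}\,g_{BC}$ sends the generator $v_{C,c}$ to $v_{A,c-2}$ and kills the other generators. Since $c-2\ge a$, it is nonzero exactly when $c-2\le a'$, that is, when $(A,B,C)$ is linked.

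If there is no linked triple, all products of basis elements vanish, so $g^2=0$ for every commuting $g$. If there is one, then $(\sum g_{AB})^2\neq0$, because all the matrices involved have nonnegative entries. ∎

Let $\Lambda=\{(f,g)\in R\times R^*: fg=gf\}$. For an orbit $\mathcal O$ in $R$ or in $R^*$, let $\Lambda_{\mathcal O}$ be the part of $\Lambda$ lying over $\mathcal O$.

**Lemma 2** (Pyasetskii [P]). *There is a bijection $\mathcal O\mapsto\mathcal O^\vee$ from the orbits in $R$ to the orbits in $R^*$ such that $\overline{\Lambda_{\mathcal O}}=\overline{\Lambda_{\mathcal O^\vee}}$.*

*Proof.* The tangent space to $\mathcal O\subset R$ at $f$ consists of the commutators $[u,f]$ with $u$ of degree $0$. Since $\operatorname{tr}([u,f]g)=\operatorname{tr}(u[f,g])$, its annihilator is the space of $g$ commuting with $f$. So $\Lambda_{\mathcal O}$ is the conormal bundle of $\mathcal O$, which is irreducible of dimension $\dim R$.

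These finitely many locally closed sets partition $\Lambda$. Their closures are therefore the irreducible components of $\Lambda$, each occurring once. The same holds for the orbits in $R^*$. ∎

The equation $g^2=0$ holds on $\Lambda_{\mathcal O}$ if and only if it holds on the closure. So the two lemmas give
$$M\text{ has no linked triple}\iff\mathcal O_M^\vee\text{ consists of complexes}.\tag{3}$$

Complexes are classified by their ranks. For a complex $g$, put
$$\gamma_t=\operatorname{rank}(g:V_{t+1}\to V_t),\qquad\gamma_0=\gamma_n=0,\qquad h_t=d_t-\gamma_{t-1}-\gamma_t .$$
Then the spaces $V_t$ have bases
$$x_{s,t}\ (1\le s\le\gamma_{t-1}),\qquad y_{s,t}\ (1\le s\le h_t),\qquad z_{s,t}\ (1\le s\le\gamma_t)\tag{4}$$
with $gx_{s,t}=z_{s,t-1}$ and $gy_{s,t}=gz_{s,t}=0$. Call an integer sequence $\gamma$ *admissible* if $\gamma_0=\gamma_n=0$ and all $\gamma_t$ and $h_t$ are nonnegative. There is exactly one orbit of complexes $\mathcal C_\gamma$ for each admissible $\gamma$.

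Define $M_\gamma$ by $\mathcal O_{M_\gamma}^\vee=\mathcal C_\gamma$. By (3), **the map $\gamma\mapsto M_\gamma$ is a bijection from the admissible sequences to the multisegments of weight $\mathbf d$ with no linked triple.**

It remains to compute $M_\gamma$. The following formula is deduced from [KZ] in [FR]. We prove it directly.

**Lemma 3.** $\displaystyle r_{ij}(M_\gamma)=\min_{i\le k\le l\le m\le j}(\gamma_{k-1}+h_l+\gamma_m).$

*Proof.* Call the right side $\rho$. Fix $g\in\mathcal C_\gamma$, and put $I=\operatorname{im}g$ and $K=\ker g$. A rank function has the same maximum on a set as on its closure. So by Lemma 2, $r_{ij}(M_\gamma)$ is the largest rank of $f^{j-i}:V_i\to V_j$ among the $f\in R$ commuting with $g$.

*Upper bound.* Such an $f$ preserves $I$ and $K$. Impose on $v\in V_i$, in turn, the conditions
$$f^{k-i}v\in K_k,\qquad f^{l-i}v\in I_l,\qquad f^{m-i}v=0 .$$
They lower the dimension by at most $\dim V_k/K_k=\gamma_{k-1}$, then $\dim K_l/I_l=h_l$, then $\dim I_m=\gamma_m$. They imply $f^{j-i}v=0$, so the rank is at most $\rho$.

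*Lower bound.* We construct $\rho$ disjoint strings of basis vectors (4) running from $V_i$ to $V_j$. For $i\le t\le j$ put
$$\alpha_t=\min_{i\le k\le t}\gamma_{k-1},\qquad\beta_t=\rho-\min_{t\le m\le j}\gamma_m .$$
Both sequences are weakly decreasing, and $\beta_t-\alpha_t\le h_t$ by the definition of $\rho$. Hence the following are $\rho$ distinct basis vectors of $V_t$, for $1\le s\le\rho$:
$$w_{s,t}=\begin{cases}x_{s,t}&\text{if }s\le\alpha_t,\\ y_{s-\alpha_t,\,t}&\text{if }\alpha_t<s\le\beta_t,\\ z_{\rho+1-s,\,t}&\text{if }s>\max(\alpha_t,\beta_t).\end{cases}$$

The map $f_0$ given by $x_{s,t}\mapsto x_{s,t+1}$, $y_{s,t}\mapsto0$, $z_{s,t}\mapsto z_{s,t+1}$ commutes with $g$. Define $f$ by $fw_{s,t}=w_{s,t+1}$ for $i\le t<j$, and by $f=f_0$ on all other basis vectors. Then $f^{j-i}:V_i\to V_j$ has rank at least $\rho$. To see that $f$ commutes with $g$, note two facts.

- If $w_{s,t}$ is a $z$-vector, then $w_{s,t+1}=f_0w_{s,t}$ by monotonicity. So $f-f_0$ kills $I$.
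- If $s\le\alpha_{t+1}=\min(\alpha_t,\gamma_t)$, then $w_{s,t+1}=f_0w_{s,t}$. Otherwise both vectors lie in $K$. So $f-f_0$ has image in $K$.

Thus $(f-f_0)g=0=g(f-f_0)$. ∎

**Proof of (a).** Take all $d_t=n+1$. Then Lemma 3 says that the ranks of $M_\gamma$ are given by (2). In particular,
$$n+1-r_{i,i+1}(M_\gamma)=\max(0,\ \gamma_i-\gamma_{i-1},\ \gamma_i-\gamma_{i+1}).$$
So $\mathcal O_{M_\gamma}\subset\mathcal U_n$ if and only if no entry of $\gamma$ exceeds a neighbour by more than $1$, that is, if and only if $\gamma$ is a Motzkin path. Every Motzkin path is admissible, since $\gamma_{t-1}+\gamma_t\le(t-1)+(n-t)$. Therefore the bijection $\gamma\mapsto M_\gamma$ restricts to a bijection $\mathrm{Mot}_n\to\mathcal E_n$, and this restriction is $FR$. ∎

**Remark (the inverse map).** Let $M=FR(\gamma)$ and $f\in\mathcal O_M$. By Lemma 2, $\gamma_k$ is the largest rank of $g:V_{k+1}\to V_k$ among the $g$ commuting with $f$. By the proof of Lemma 1, this matrix has independent entries at the linked pairs and zeros elsewhere. So $\gamma_k$ is the largest number of linked pairs $(A_s,B_s)$ with $k\in A_s$ and $k+1\in B_s$, where the $A_s$ are distinct and the $B_s$ are distinct.

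## 3. Proof of (b)

For paths, $\gamma*\delta$ is $\gamma$ followed by $\delta$, and $S(\gamma_0,\dots,\gamma_p)=(0,\gamma_0+1,\dots,\gamma_p+1,0)$. For $M\in\mathcal E_p$ and $N\in\mathcal E_q$ with $p,q\ge1$, the operations of [CEM] are as follows.

- To form $M*N$, add $q$ copies of $[1,p]$ to $M$ and $p$ copies of $[1,q]$ to $N$, and shift the second multisegment by $p$. Then join the segments ending at $p$ to those starting at $p+1$ in order of length, shortest to shortest.
- To form $SM$, shift $M$ by $1$. Extend the segments starting at $2$ to start at $1$, and those ending at $p+1$ to end at $p+2$. Then add $[1,1]$, $[2,p+2]$, $[1,p+1]$ and $[p+2,p+2]$.

The empty multisegment is the identity, and $S\emptyset=\{[1,1],[2,2],[1,2],[1,2]\}=FR(0,1,0)$.

For a multisegment or a path of length $n$, put
$$\kappa_{ij}(M)=n+1-r_{ij}(M),\qquad\kappa_{ij}(\gamma)=\max_{i\le l\le j}\Big(\gamma_{l-1}-\min_{[i-1,\,l-1]}\gamma+\gamma_l-\min_{[l,\,j]}\gamma\Big).$$
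Both vanish for $i=j$, and (2) says that $\kappa(FR(\gamma))=\kappa(\gamma)$. As in [CEM], we check that paths and multisegments obey the same recursions. For $\xi,\eta$ of lengths $p,q\ge1$ and for $i<j$, these are
$$\kappa_{ij}(\xi*\eta)=\begin{cases}\kappa_{ij}(\xi)&j\le p,\\ \kappa_{i-p,\,j-p}(\eta)&i>p,\\ \max\{\kappa_{ip}(\xi),\,\kappa_{1,\,j-p}(\eta)\}&i\le p<j,\end{cases}\tag{5}$$
$$\kappa_{ij}(S\xi)=\kappa_{i'j'}(\xi)+\mathbf 1_{i=1}+\mathbf 1_{j=p+2},\tag{6}$$
where $i'=\max(i-1,1)$ and $j'=\min(j-1,p)$. The first two cases of (5) are immediate.

*Multisegments.* The joined segments of $M*N$ form a chain under inclusion. So for $i\le p<j$ its ranks satisfy $r_{ij}=\min(r_{ip},r_{p+1,j})$, which is (5). Counting segments gives $r_{ij}(SM)=r_{i'j'}(M)+\mathbf 1_{i>1}+\mathbf 1_{j<p+2}$, which is (6).

*Paths.* Let $i\le p<j$. The path $\gamma*\delta$ takes its minimum value $0$ at $p$. So the terms with $l\le p$ do not change when $j$ is replaced by $p$, and the terms with $l>p$ do not change when $i$ is replaced by $p+1$. This is (5).

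For $2\le l\le p+1$, the $l$-th term of $\kappa_{ij}(S\gamma)$ equals the $(l-1)$-st term of $\kappa_{i'j'}(\gamma)$ plus $\mathbf 1_{i=1}+\mathbf 1_{j=p+2}$. Indeed, both heights and both minima rise by $1$, except that a minimum over an interval containing an endpoint of $S\gamma$ stays $0$. The terms $l=1$ and $l=p+2$ are at most $1$, and occur only when $i=1$ or $j=p+2$. They do not affect the maximum, so (6) holds.

Hence $FR$ commutes with $*$ and $S$. By (a), $\mathcal E$ is closed under both operations and $FR$ is an isomorphism onto it.

For uniqueness, cut a path of positive length at its first return to $0$. This writes it as $(0,0)*\delta$ or as $S\gamma*\delta$. So a graded homomorphism commuting with $S$ is determined by its values in lengths $0$ and $1$, and $\mathcal E_0$ and $\mathcal E_1$ are singletons. ∎

## 4. Proof of (c)

Let $\mathbf d$ and $\mathbf e$ be arbitrary again. Conjugation by the element of $G$ acting as $\lambda^k$ on $V_k$ scales $R$ by $\lambda$, so equivariant sheaves are conic. Let $\mathcal F$ be the Fourier–Sato transform from $R$ to $R^*$, shifted by $\dim R$. We use three of its general properties [KS, §3.7, Theorem 5.5.5, Proposition 10.3.18].

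- **(F1)** $\mathcal F$ is an equivalence of conic derived categories. It restricts to an equivalence between the equivariant perverse sheaves on $R$ and on $R^*$.
- **(F2)** $\mathcal F$ preserves singular supports, under the identification $T^*R\cong T^*R^*$ given by $(f,g)\mapsto(g,-f)$.
- **(F3)** Let $Z$ be a smooth projective variety, $X\subset R\times Z$ a vector subbundle, and $Y\subset R^*\times Z$ its annihilator. Let $\pi:X\to R$ and $\pi':Y\to R^*$ be the projections. Then $\mathcal F(\pi_*\mathbb Q_X[\dim X])\cong\pi'_*\mathbb Q_Y[\dim Y]$.

**Lemma 4** (Evens–Mirković [EM]). $\mathcal F(IC(\mathcal O))\cong IC(\mathcal O^\vee)$.

*Proof.* Since stabilizers are connected, the simple equivariant perverse sheaves are the $IC(\mathcal O)$. By (F1), $\mathcal F(IC(\mathcal O))\cong IC(\sigma\mathcal O)$ for some bijection $\sigma$ between the two sets of orbits.

The singular support of $IC(\mathcal O)$ contains $\overline{\Lambda_{\mathcal O}}=\overline{\Lambda_{\mathcal O^\vee}}$. Applying (F2) and projecting to $R^*$ gives $\mathcal O^\vee\subset\overline{\sigma\mathcal O}$. Both $\vee$ and $\sigma$ are bijections, so $\sum_{\mathcal O}\dim\mathcal O^\vee=\sum_{\mathcal O}\dim\sigma\mathcal O$. This forces $\mathcal O^\vee=\sigma\mathcal O$ for every $\mathcal O$. ∎

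Let $\Gamma(\mathbf e,\mathbf d)$ be the fibre of $\pi$ over a point of the open orbit. It is the variety of $\mathbf e$-dimensional subrepresentations of a generic representation of dimension $\mathbf d$, and it may be empty. Write $\mathbf e-\gamma=(e_t-\gamma_t)_{1\le t\le n}$ and $\mathbf h=(h_t)_{1\le t\le n}$.

**Proposition 5.** *If $M$ has a linked triple, then $W_M=0$. Otherwise $M=M_\gamma$ for an admissible $\gamma$, and*
$$W_{M_\gamma}\cong\mathrm H^\bullet(\Gamma,\mathbb Q)[\dim\Gamma],\qquad\Gamma=\Gamma(\mathbf e-\gamma,\mathbf h),$$
*where the right side is $0$ if $\Gamma$ is empty.*

*Proof.* The annihilator of $\{f:V_t\to V_{t+1}\mid fU_t\subset U_{t+1}\}$ is $\operatorname{Hom}(V_{t+1}/U_{t+1},U_t)$. So the annihilator of the bundle $X$ in (1) is
$$Y=\{(g,U):\ \operatorname{im}g\subset U\subset\ker g\}.$$
By (F3) and Lemma 4, the transform of (1) is
$$\pi'_*\mathbb Q_Y[\dim Y]\cong\bigoplus_M IC(\mathcal O_M^\vee)\otimes W_M.\tag{7}$$
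The image of $\pi'$ consists of complexes. By (3), $W_M=0$ whenever $M$ has a linked triple.

*The case $\gamma=0$.* We have $\mathcal C_0=\{0\}$ and $\Lambda_{\mathcal C_0}=R\times\{0\}$, so $\mathcal O_{M_0}$ is the open orbit. The formula follows by taking the stalk of (1) at a point of that orbit.

*The general case.* We reduce to $\gamma=0$ by splitting off an acyclic complex. This combination of a transversal slice with the Fourier transform follows Nakajima [N1, N2].

Fix $\partial\in\mathcal C_\gamma$. Write $V=L\oplus H\oplus I$, with the summands spanned by the $x$-, $y$- and $z$-vectors of (4). Define:

- $\Omega$, the set of complexes $g$ on $V$ inducing an isomorphism $L\to V/(L\oplus H)$. It is an open neighbourhood of $\partial$ in the variety of complexes.
- $T=\{u\in G:\ u|_L=\mathrm{id},\ (u-1)H\subset L\}$, a nonempty open subset of an affine space.
- $\mathrm{Com}(H)$, the variety of complexes on $H$, each extended by zero on $L\oplus I$.

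We claim that
$$T\times\mathrm{Com}(H)\to\Omega,\qquad(u,\bar g)\mapsto u(\partial+\bar g)u^{-1}$$
is an isomorphism. Given $g\in\Omega$, let $H'=\{v\in L\oplus H: gv\in L\oplus H\}$. This is a graded complement to $L$ in $L\oplus H$, and it is $g$-stable because $g^2=0$. Thus $V=L\oplus H'\oplus gL$. Any preimage $(u,\bar g)$ of $g$ must satisfy $uH=H'$ and $u\partial|_L=g|_L$. These conditions define a unique $u\in T$, depending regularly on $g$. For this $u$ we have $u^{-1}gu=\partial+\bar g$ with $\bar g\in\mathrm{Com}(H)$, which proves the claim.

A graded subspace $U$ lies between the image and the kernel of $\partial+\bar g$ exactly when $U=I\oplus\bar U$, with $\bar U\subset H$ between the image and the kernel of $\bar g$. Here $\bar U$ has dimension $\mathbf e-\gamma$. So over $\Omega$, the map $\pi'$ is the product of $\mathrm{id}_T$ with the map $\pi'$ for the data $(\mathbf e-\gamma,\mathbf h)$. Moreover, $\mathcal C_\gamma\cap\Omega$ corresponds to $T\times\{0\}$.

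Intersection complexes are compatible with open restriction and with taking the product with the smooth connected variety $T$. So the multiplicity of $IC(\mathcal C_\gamma)$ in (7) equals the multiplicity of $IC(\{0\})$ in (7) for the data $(\mathbf e-\gamma,\mathbf h)$. The case $\gamma=0$ now gives the formula. ∎

**Proof of (c).** By Proposition 5, every support is excessive. Conversely, by (a), an excessive multisegment is $M_\gamma$ for a Motzkin path $\gamma$. We must show that $\Gamma(\mathbf e-\gamma,\mathbf h)$ is nonempty.

The numbers $e_t-\gamma_t=t-\gamma_t$ are nonnegative and weakly increasing. They are at most $h_t$, because $\gamma_{t-1}\le n+1-t$. Let $f$ be any representation of dimension $\mathbf h$. Choose any $U_1$ of dimension $1-\gamma_1$, and then successively any $U_{t+1}\supset fU_t$ of dimension $t+1-\gamma_{t+1}$. This is a subrepresentation of dimension $\mathbf e-\gamma$. Hence $W_{M_\gamma}\ne0$. ∎

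Parts (a) and (c) together also reprove the theorem of Fang and Reineke.

**Example.** For $n=3$, the varieties whose cohomology gives the multiplicities are as follows.

| $\gamma$ | $\mathbf h$ | $\mathbf e-\gamma$ | $\Gamma$ |
|---|---|---|---|
| $(0,0,0,0)$ | $(4,4,4)$ | $(1,2,3)$ | complete flags in $\mathbb C^4$ |
| $(0,1,0,0)$ | $(3,3,4)$ | $(0,2,3)$ | a $\mathbb P^1$-bundle over $\mathbb P^2$ |
| $(0,0,1,0)$ | $(4,3,3)$ | $(1,1,3)$ | a $\mathbb P^1$-bundle over $\mathbb P^2$ |
| $(0,1,1,0)$ | $(3,2,3)$ | $(0,1,3)$ | $\mathbb P^1$ |

The open problem in [CEM] asks for a description of the $W_M$ in terms of specialization maps. Proposition 5 determines these spaces, though not in those terms.
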